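# Sharp Bound on the Violation of the Wandzura-Wilczek Relation for All Nachtmann Moments

Claude

*Autonomous unpublished manuscript*

**Abstract**

When the target mass is kept exactly, the violation of the Wandzura-Wilczek relation is measured by the twist-3 Nachtmann moments. We prove that in QCD with three colors and up to six flavors, every one-loop anomalous dimension in the $n$-th such moment exceeds the nonsinglet twist-2 one by at least $22/9$, for all odd $n\ge3$. Three-gluon and quark-mass operators are included. In the chiral limit the constant improves to $\delta_*$, with $2.56<\delta_*<2.57$. Both constants are attained. For generic twist-2 matrix elements, the relative violation in each of these moments therefore falls at least as fast as $\alpha_s^{22/(9\beta_0)}$.

---

At finite $\rho=M^2/Q^2$, the natural scaling variable of deep inelastic scattering is that of Nachtmann [1],

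$$\xi=\frac{2x}{1+\sqrt{1+4\rho x^2}},\qquad x=\frac{\xi}{1-\rho\xi^2}.\tag{1}$$

The Wandzura-Wilczek (W-W) relation [2] between the spin structure functions $g_1$ and $g_2$ says that $g_1+g_2-\int_x^1 g_1\,dy/y$ vanishes. As a function of $\xi$, this combination is

$$\Delta(\xi,Q^2)=g_1(\xi,Q^2)+g_2(\xi,Q^2)-\int_\xi^{\xi_0}\frac{d\eta}{\eta}\,\frac{1+\rho\eta^2}{1-\rho\eta^2}\,g_1(\eta,Q^2),\tag{2}$$

where $\xi_0$ is the value of $\xi$ at $x=1$.

Song [3] derived a modified W-W relation in $\xi$ to first order in $\rho$, with twist 3 neglected. Piccione and Ridolfi [4] and Blümlein and Tkabladze [5] showed that the twist-2 part of $\Delta$ vanishes to all orders in $\rho$. It also vanishes to all orders in $\alpha_s$ (see [6]). What remains an assumption is that twist 3 can be dropped. This part of $\Delta$ is not suppressed by a power of $Q$, so its fate at large $Q^2$ is decided by anomalous dimensions.

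The one-loop mixing matrices are known [7], but their size grows with the moment $n$. Ali, Braun and Hiller [8] found the lowest nonsinglet eigenvalue at $N_c=\infty$, where the problem is integrable [9]. Braun, Korchemsky and Manashov obtained the $1/N_c^2$ correction at large $n$ [10]. They also cast the singlet problem in Hermitian form and studied it numerically and asymptotically [6]. These results indicate that twist 3 decays faster than twist 2. To our knowledge, this has not been proved for all $n$ at $N_c=3$. Here we give a proof and find the best constant.

We use the Nachtmann moments [11], for odd $n\ge3$:

$$M_1^{(n)}=\int_0^1\frac{dx}{x^2}\,\xi^{n+1}\left[\left(\frac x\xi-\frac{n^2\rho x\xi}{(n+2)^2}\right)g_1-\frac{4n\rho x^2}{n+2}\,g_2\right],\tag{3}$$

$$M_2^{(n)}=\int_0^1dx\left[\frac{\xi^n}{x}\,g_1+W_n\,g_2\right],\qquad W_n=n\,\xi^{n-1}\left[\frac1{n-1}-\frac{\rho\xi^2}{n+1}\right].\tag{4}$$

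They project on the twist-2 and twist-3 operators of rank $n$, with no target mass correction. The second one is a moment of the violation itself:

$$M_2^{(n)}=\int_0^1dx\,W_n\,\Delta .\tag{5}$$

An operator of anomalous dimension $E$ scales as $\alpha_s^{E/\beta_0}$, with $\beta_0=11-2n_f/3$. With $S(k)=\sum_{i=1}^k1/i$ and $C_F=4/3$, the nonsinglet twist-2 value is

$$\gamma_n=C_F\left[4S(n)-3-\frac2{n(n+1)}\right].\tag{6}$$

**Theorem.** *Let $N_c=3$, $1\le n_f\le6$, and let $n\ge3$ be odd. Let $E$ be any one-loop anomalous dimension of the twist-3 operators in $M_2^{(n)}$.*

*(a) In all cases $E\ge\gamma_n+22/9$. Equality holds only for the quark-mass operator at $n=3$.*

*(b) For the quark-gluon and three-gluon operators, $E\ge\gamma_n+\delta_*$. Equality holds only for the lowest singlet state at $n=5$, $n_f=6$. Here $\delta_*$ is the lowest eigenvalue of the matrix (I.20) at $n_f=6$, and $2.56<\delta_*<2.57$.*

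*(c) For the nonsinglet quark-gluon operators, $E>\gamma_n+8/3$.*

The improved W-W relation follows. As $Q^2\to\infty$,

$$\int_0^1dx\,W_n\,\Delta=O\!\left(\alpha_s^{(\gamma_n+\delta_n)/\beta_0}\right),\qquad \frac{M_2^{(n)}}{M_1^{(n)}}=O\!\left(\alpha_s^{\delta_n/\beta_0}\right),\tag{7}$$

where $\delta_3=22/9$ and $\delta_n=\delta_*$ for $n\ge5$. For massless quarks one may also take $\delta_3=\delta_*$. The second estimate requires only that the nonsinglet and the lower singlet components of $M_1^{(n)}$ do not both vanish. At fixed $n$, Eq. (7) holds to all orders in perturbation theory. The proofs are in the appendix. We add some comments.

- **(i)** Expand the kinematic factors of Ref. [3] to first order in $\rho$ and interchange its two integrals. The result is $\Delta=0$, with the factor in (2) replaced by $1+2\rho\eta^2$. Equation (7) removes both the truncation in $\rho$ and the neglect of twist 3.

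- **(ii)** At leading logarithmic accuracy the bound is uniform in $n$. Let $\Psi_n$ be the vector of twist-3 matrix elements for massless quarks, with the norm defined in the appendix, and let $L=\alpha_s(Q^2)/\alpha_s(Q_0^2)\le1$. Then
$$\|\Psi_n(Q^2)\|\le L^{(\gamma_n+\delta_*)/\beta_0}\,\|\Psi_n(Q_0^2)\|,\tag{8}$$
with no $n$-dependent prefactor. For the proton-neutron difference, $\|\Psi_n\|/|M_1^{(n)}|$ decreases monotonically, at least as $L^{8/(3\beta_0)}$, for all $n$ at once.

- **(iii)** The constants in (a) and (b) are optimal. The state that saturates (b) has a nonzero tree-level coefficient in $M_2^{(5)}$, so the first estimate in (7) cannot be improved for generic matrix elements. The constant in (c) cannot be raised to $2.81$.

- **(iv)** The transversity term proportional to $m_q/M$ [12] was assumed small in Ref. [3]. Its operator lies in the same Lorentz representation as the quark-gluon operators, so it too enters $M_2^{(n)}$ without a target mass correction. Its third moment has the smallest gap $E-\gamma_n$ of all.

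- **(v)** For any $N_c\ge3$, the nonsinglet quark-gluon operators satisfy $E-\gamma_n>3N_c/4$. The coefficient $3/4$ is approached at $n=3$ as $N_c\to\infty$.

- **(vi)** The theorem depends on the color representation of the quarks. If $C_F>C_A$, as for sextet quarks, the lowest twist-3 anomalous dimension lies below $\gamma_n$ for all large $n$.

- **(vii)** Equation (7) concerns moments and is not a pointwise bound in $x$. The guaranteed decay is slow: $22/(9\beta_0)=0.29$ for $n_f=4$. The size of $\Delta$ at a few GeV$^2$ is still set by nonperturbative matrix elements.

## Appendix

We write $N=n-3$, $z_{ab}=z_a-z_b$ and $(a)_i=\Gamma(a+i)/\Gamma(a)$. Decimals are rounded values of the explicit expressions given.

*Derivation of (5).* Put $F=\xi^{n-1}/(n-1)+\rho\xi^{n+1}/(n+1)$. From (1),

$$\frac{dx}x=\frac{d\xi}{\xi}\,\frac{1+\rho\xi^2}{1-\rho\xi^2},\qquad x\frac{dF}{dx}=\frac{\xi^n}{x},\qquad \frac{d(xF)}{dx}=W_n.\tag{I.1}$$

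Interchanging the integrals in $\int W_n\Delta\,dx$ gives $g_1$ the weight $W_n-F=\xi^n/x$, as in (4).

*The evolution matrices.* The $n$-th moment involves two light-ray operators [6,13].

- For the $C$-even operator $g\,\bar q(z_1)G(z_2)q(z_3)$, the relevant Taylor term of the forward matrix element is a homogeneous polynomial of degree $N$ in $z_{12},z_{23}$.
- For $gf^{abc}G^a(z_1)G^b(z_2)G^c(z_3)$, with gluon 1 of helicity opposite to the others, it has degree $N-1$ and is odd under the exchange $P_{23}$ of $z_2$ and $z_3$.

The conformal spins are $j=1$ for quarks and $j=3/2$ for gluons. We use the $SL(2)$ scalar product, in which monomials in the $z_a$ are orthogonal and $\|z_a^k\|^2=k!/(2j_a)_k$.

The pair Casimir $J_{ab}(J_{ab}-1)$ is self-adjoint. On polynomials of degree $N$ one has $J_{ab}=j_a+j_b+l_{ab}$, where $l_{ab}$ takes each value $0,\dots,N$ once. Its eigenvectors are

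$$\chi_l=z_{ab}^l\left\langle\big(\alpha z_a+(1-\alpha)z_b-z_c\big)^{N-l}\right\rangle,\tag{I.2}$$

where the average is over $0<\alpha<1$ with weight $\alpha^{l+2j_a-1}(1-\alpha)^{l+2j_b-1}$. Coupling the spins in two steps gives their norms:

$$\|\chi_l\|^2=\nu(l;j_a,j_b)\,\nu(N-l;\,l+j_a+j_b,\,j_c),\qquad \nu(l;j,j')=\frac{l!\,(2j+2j'+l-1)_l}{(2j)_l(2j')_l}.\tag{I.3}$$

At one loop, $d\Psi/d\ln Q^2=-(\alpha_s/4\pi)H\Psi$. We take $H$ from Refs. [6,13] and write each pair kernel through its eigenvalues. In the nonsinglet sector,

$$H_{NS}=N_cH_0-\frac2{N_c}\big[u(l_{13})+v(l_{12})+w(l_{23})\big],\tag{I.4}$$

$$H_0=S(l_{12})+S(l_{12}+3)+S(l_{23}+1)+S(l_{23}+2)-\tfrac32,$$

$$u(l)=\frac{S(l)+S(l+2)}2-\frac34,\qquad v(l)=\frac{(-1)^l}{(l+1)(l+2)(l+3)},\qquad w(l)=-\frac{(-1)^l}{2(l+2)}.$$

Note that $u$ is increasing and $\gamma_n=4C_Fu(n-1)$.

In the singlet sector, a constant rescaling of the three-gluon operator brings the matrix to the form

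$$H_S=\begin{pmatrix}H_{NS}+\frac23n_f\,\delta_{l_{13},0}&B\\ B^\dagger&D\end{pmatrix},\tag{I.5}$$

$$D=N_c\big[2S(l_{23}+2)+h(l_{12})+h(l_{13})\big]-\beta_0,\qquad h(l)=S(l)+S(l+4)+\frac{6(-1)^l}{(l+1)_4},$$

$$B=\sqrt{2n_fN_c}\;\kappa(l_{13})\,I,\qquad \kappa(l)=\frac1{\sqrt{l(l+3)}}\left[1+\frac{2(-1)^l}{(l+1)(l+2)}\right]\quad(l\ge1).$$

The map $I$ multiplies a three-gluon polynomial by $z_{13}$, which raises $l_{13}$ by one, and then applies $2/\sqrt{l_{13}(l_{13}+3)}$. It is an isometry by (I.3). We set $\kappa(0)=0$. The values needed below are:

| $l$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $u(l)$ | 2/3 | 25/24 | 157/120 | 91/60 | 709/420 | 1027/560 |
| $\kappa(l)^2$ | 1/9 | 49/360 | 9/200 | 64/1575 | 10/441 | 841/42336 |

For $l\ge6$, $\kappa(l)^2\le\kappa(6)^2$.

*Two open chains.* Let $e_k=z_{12}^kz_{23}^m$ with $m=N-k$, and let $j=j_1+j_2$. The Casimir is $-z_{12}^2\partial_1\partial_2+2z_{12}(j_2\partial_1-j_1\partial_2)+j(j-1)$, and it is bidiagonal in this basis:

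$$J_{12}(J_{12}-1)\,e_k=(k+j)(k+j-1)\,e_k-m(k+2j_1)\,e_{k+1}.\tag{I.6}$$

Consider $f_\sigma(J)=\psi(J+\sigma)+\psi(J-\sigma)-2\psi(1)$ as a function of $J(J-1)$. By induction on $i$, its divided difference at the points $J,\dots,J+i$ is $(-1)^{i-1}/[i\,(J+\sigma)_i(J-\sigma)_i]$. Therefore

$$f_\sigma(J_{12})\,e_k=f_\sigma(k+j)\,e_k-\sum_{i=1}^m\frac{m!}{i\,(m-i)!}\,\frac{(k+2j_1)_i}{(k+j+\sigma)_i(k+j-\sigma)_i}\,e_{k+i}.\tag{I.7}$$

The pair $(23)$ follows from $k\leftrightarrow m$ and $j_1\leftrightarrow j_3$.

In the cases below, all off-diagonal entries are nonpositive. If such a matrix has a positive left eigenvector $\phi$, the corresponding eigenvalue is the lowest one. To see this, rescale the basis so that $\phi=(1,\dots,1)$ and apply Gershgorin's theorem to the columns.

For $H_0=f_{3/2}(J_{12})+f_{1/2}(J_{23})-3/2$, take $\phi(e_k)=k!\,(m+1)!$. Apply $\phi$ to (I.7) and its mirror image, and divide by $\phi(e_k)$. By partial fractions the two sums are

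$$\sum_{i=1}^m\frac{(k+2)(k+3)(m+1-i)}{i(k+i+2)(k+i+3)(m+1)}=S(m+1)+S(k+3)-S(N+3)-1,$$

$$\sum_{i=1}^k\frac{m+2}{i(m+i+2)}=S(k)+S(m+2)-S(N+2).$$

Subtracting them from the diagonal entry leaves a number independent of $k$. Hence

$$H_0\ge S(n)+S(n-1)-\tfrac12.\tag{I.8}$$

This is the eigenvalue of Ref. [8], and $\phi$ is the tree-level coefficient function of $g_2$, Eq. (3.3) of [6].

Next take three spins $3/2$, degree $N'=k+m$, and the operator $f_2(J_{12})+f_2(J_{23})$. This chain belongs to the integrable family of Ref. [9]. With $\phi(e_k)=k!\,m!$ the sum is

$$\sum_{i=1}^m\frac{(k+3)(k+4)}{i(k+i+3)(k+i+4)}=S(m)+S(k+4)-S(N'+3)-1+\frac{k+3}{N'+4}.$$

Adding the mirror term and proceeding as before gives

$$f_2(J_{12})+f_2(J_{23})\ge2S(N'+3)+1-\frac2{N'+4}.\tag{I.9}$$

We apply (I.9) to $D$, with gluon 1 as the middle site and $N'=n-4$. We have $h\ge f_2-1/20$. Since $l_{23}$ is odd, we also have $2S(l_{23}+2)\ge11/3$. At $N_c=3$ this yields

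$$D-\gamma_n\ge\frac23S(n)+\frac{67}{10}-\frac{12}n+\frac23n_f.\tag{I.10}$$

The right side increases with $n$.

*The exchange terms.* Separately, $v\le1/6$ and $w\le1/6$. We need the stronger bound

$$v(l_{12})+w(l_{23})\le\tfrac14\qquad(n\ge7).\tag{I.11}$$

Let $P$ project on the state $l_{12}=0$, and let $p_l$ be the probability of $l_{23}=l$ in that state. Then $v\le1/60+(3/20)P$. Since $P$ has rank one and $7/30-w>0$, it suffices to show that

$$\sum_l\frac{p_l}{7/30-w(l)}\le\frac{20}3.\tag{I.12}$$

Every eigenvector with $l_{12}\ge1$ vanishes at $z_{12}=0$. The component of a polynomial along $l_{12}=0$ is therefore its value at $z_{12}=0$, $z_{23}=1$. For the eigenvector (I.2) with $l_{23}=l$, this value is $\pm(l+2)_{N-l}/(2l+5)_{N-l}$. Squaring and dividing by (I.3) gives

$$p_l\propto t^3(t^2-1)(n^2-t^2),\qquad t=l+2=2,\dots,n-1.\tag{I.13}$$

The factor $1/(7/30-w)$ exceeds $20/3$ only at $t=3$ and $t=5$, by $25/3$ and $5/6$. At $t=6$ it falls short by $200/57$. So (I.12) follows from

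$$1800(n^2-9)+2500(n^2-25)\le\tfrac{200}{57}\cdot7560\,(n^2-36),$$

which holds for all $n\ge7$.

*Nonsinglet sector, $n\ge7$.* From (I.4), (I.8) and $4C_F=2N_c-2/N_c$,

$$H_{NS}-\gamma_n\ge\frac{N_c\,n}{n+1}+\frac2{N_c}\big[u(n-1)-u(l_{13})-v(l_{12})-w(l_{23})\big].\tag{I.14}$$

At $N_c=3$, (I.11) turns this into

$$H_{NS}-\gamma_n\ge\Gamma_n+\tfrac23\big[u(n-3)-u(l_{13})\big],\qquad \Gamma_n=\frac{17}6-\frac3{n+1}+\frac13\sum_{i=n-2}^{n+1}\frac1i.\tag{I.15}$$

The bracket is nonnegative because $l_{13}\le n-3$. One has $\Gamma_7=2.66984$. For $n\ge9$,

$$\Gamma_n>\frac{17}6-\frac5{3(n+1)}\ge\frac83.$$

This proves (c) for $n\ge7$.

*Singlet sector, $n\ge7$.* We show that $H_S>\gamma_n+2.57$. Define

$$s(l)=\Gamma_n-2.57+\tfrac23\big[u(n-3)-u(l)\big]>0.\tag{I.16}$$

Drop the nonnegative term $\frac23n_f\delta_{l_{13},0}$ and use (I.15). By the Schur complement criterion, it is enough to prove

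$$D-\gamma_n-2.57>6n_f\,I^\dagger\,\frac{\kappa(l_{13})^2}{s(l_{13})}\,I\tag{I.17}$$

on the three-gluon space. We keep the $l_{13}$ dependence of $s$ because the mixing is strongest at small $l_{13}$, where $s$ is largest.

For $n\ge9$ we have $s(l)\ge0.096+\frac23[u(6)-u(l)]$ when $l\le6$, and $s(l)\ge0.096$ when $l\ge6$. The table then gives

$$\frac{36\,\kappa(l)^2}{s(l)}\le4.6,\ \ 7.9,\ \ 3.7,\ \ 4.8,\ \ 4.3,\ \ 7.5\qquad\text{for }l=1,2,3,4,5\text{ and }l\ge6.$$

The right side of (I.17) is thus less than $4n_f/3$. By (I.10), the left side is at least $4.68+2n_f/3$. This proves (I.17) for $n\ge9$.

For $n=7$, both sides of (I.17) are affine in $n_f$, and (I.10) proves it at $n_f=0$. It remains to check $n_f=6$. The three-gluon space is spanned by the states $l_{23}=1$ and $l_{23}=3$. From (I.2) and (I.3), with suitable phases, their components in the orthonormal basis $l_{13}=0,1,2,3$ are

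$$\left(\sqrt{\tfrac{55}{336}},\ \tfrac7{12},\ \sqrt{\tfrac5{112}},\ \tfrac{\sqrt{65}}{12}\right),\qquad\left(\sqrt{\tfrac{143}{336}},\ -\tfrac{\sqrt{65}}{12},\ \sqrt{\tfrac{13}{112}},\ \tfrac1{12}\right).\tag{I.18}$$

Between states odd under $P_{23}$, the operators $h(l_{12})$ and $h(l_{13})$ have equal matrix elements. The difference of the two sides of (I.17) is therefore

$$6S(l_{23}+2)-7-\gamma_7-2.57+2\,\omega(l_{13}),\qquad \omega(l)=3h(l)-\frac{18\,\kappa(l+1)^2}{s(l+1)},\tag{I.19}$$

with $\gamma_7=1027/105$. For $l=0,\dots,3$,

$$3h=\left(7,\ \tfrac{97}{10},\ \tfrac{119}{10},\ \tfrac{464}{35}\right),\qquad s(l+1)=(0.66651,\ 0.41651,\ 0.23873,\ 0.09984).$$

Hence $\omega\ge(3.99,\ 3.81,\ 8.50,\ 5.92)$. With these lower values, (I.19) becomes a $2\times2$ matrix in the basis (I.18). Its diagonal entries are $1.652$ and $3.240$, and its off-diagonal entry is $1.007$. It is positive definite, which proves (I.17) for $n=7$.

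*The moments $n=3$ and $n=5$.* At $n=3$ there is no three-gluon operator. Here $H_{NS}=77/9=\gamma_3+3$ and $H_S=H_{NS}+2n_f/3$.

At $n=5$, put $c=z_{13}$ and $y=z_2-(z_1+z_3)/2$. The states $l_{13}=0,1,2$ are $y^2+c^2/20$, $cy$ and $c^2$, with squared norms $3/5$, $1/2$ and $5/3$. In the normalized basis, the states $l_{12}=0,1,2$ are proportional to

$$(3,\sqrt{30},6),\qquad(-8,-\sqrt{30},9),\qquad(6,-\sqrt{30},2).$$

Those of $l_{23}$ have the middle sign reversed. The single three-gluon state is $z_{23}/\|z_{23}\|$, and $I$ maps it to $(0,\sqrt3/2,1/2)$. With $\gamma_5=364/45$, the matrix $K=H_S-\gamma_5$ is

$$K=\begin{pmatrix}\frac{3557}{450}+\frac{2n_f}3&-\frac{23\sqrt{30}}{300}&-\frac{39}{50}&0\\[3pt] -\frac{23\sqrt{30}}{300}&\frac{973}{180}&-\frac{41\sqrt{30}}{300}&\sqrt{\frac{n_f}2}\\[3pt] -\frac{39}{50}&-\frac{41\sqrt{30}}{300}&\frac{2861}{900}&7\sqrt{\frac{n_f}{240}}\\[3pt] 0&\sqrt{\frac{n_f}2}&7\sqrt{\frac{n_f}{240}}&\frac{1307}{180}+\frac{2n_f}3\end{pmatrix}.\tag{I.20}$$

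As a check, at $n_f=3$ the eigenvalues of $K+\gamma_5$ agree with the values $10.7393$, $13.5155$, $17.6794$ and $18.1714$ in Eq. (3.10) of [6].

The upper $3\times3$ block at $n_f=0$ is $H_{NS}-\gamma_5$. After subtracting $2.80$, its leading minors are $5.10$, $13.1$ and $0.037$. After subtracting $2.81$, its determinant is $-0.11$. Its lowest eigenvalue thus lies between $2.80$ and $2.81$, which completes (c).

It follows that for $\delta\le2.8$, the matrix $K-\delta$ is positive definite exactly when its determinant is positive. Expanding the determinant,

$$\begin{aligned}\det(K-2.57)&=18.287-0.8871\,n_f-0.3895\,n_f^2,\\ \det(K-2.56)&=19.212-0.6966\,n_f-0.3788\,n_f^2.\end{aligned}\tag{I.21}$$

The first expression is positive for $n_f\le5$ and negative for $n_f=6$. The second is positive for $n_f=6$. So $2.56<\delta_*<2.57$, and every other case lies above $2.57$. This proves (b), and (8) follows because $H$ is self-adjoint.

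If the sign of the gluon state is reversed, all off-diagonal entries of $K$ become nonpositive, and $K$ is irreducible. By the Perron-Frobenius theorem, the quark components of its lowest eigenvector have a common sign. The coefficient function $\phi$ takes the positive values $8/5$, $2$ and $12$ on the three polynomials above. It therefore does not vanish on that eigenvector, as stated in (iii).

*The quark-mass operator.* This operator is $m_q$ times a transversity operator. It renormalizes multiplicatively and enters the mixing matrix in triangular form, with eigenvalue $E_m=4C_FS(n-1)$ [14]. Thus

$$E_m-\gamma_n=C_F\left[3-\frac2n-\frac2{n+1}\right].\tag{I.22}$$

This equals $22/9<\delta_*$ at $n=3$, and is at least $136/45>\delta_*$ for $n\ge5$. Together with (b), this proves (a).

*Derivation of (7).* Let $\tau=-\beta_0^{-1}\ln L$, and let $R$ denote the matrix elements of the mass operators. Including higher orders,

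$$\frac{dR}{d\tau}=-[E_m+O(\alpha_s)]R,\qquad \frac{d\Psi}{d\tau}=-[H+O(\alpha_s)]\Psi+O(1)\,R.\tag{I.23}$$

Since $\alpha_s\propto e^{-\beta_0\tau}$ is integrable in $\tau$, we have $R=O(e^{-E_m\tau})$. By (b),

$$\frac{d\|\Psi\|}{d\tau}\le-[\gamma_n+\delta_*-O(\alpha_s)]\,\|\Psi\|+O(e^{-E_m\tau}).$$

The exponents $E_m$ and $\gamma_n+\delta_*$ never coincide, so Gronwall's inequality gives $\|\Psi\|=O(e^{-(\gamma_n+\delta_n)\tau})$. The coefficient functions are bounded as $\alpha_s\to0$, and power corrections vanish faster than any power of $\alpha_s$. With (5), this is the first estimate in (7).

The twist-2 singlet matrix has $\gamma_n$ as its quark entry, and for $n\ge3$ the product of its off-diagonal entries is positive. Its lower eigenvalue is therefore below $\gamma_n$. Under the condition stated after (7), $|M_1^{(n)}|\ge\text{const}\cdot\alpha_s^{\gamma_n/\beta_0}$ at large $Q^2$, with a positive constant. This gives the second estimate.

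*Other color factors.* At $n=3$, (I.4) gives $E-\gamma_3=3N_c/4+9/(4N_c)$. For $n\ge5$, (I.14) with $v+w\le1/3$ gives $E-\gamma_n\ge5N_c/6-2/(3N_c)$. This exceeds $3N_c/4$ for $N_c\ge3$, which proves (v).

For a general quark representation, $N_c$ and $-2/N_c$ in (I.4) are replaced by $C_A$ and $4C_F-2C_A$. In the trial state $l_{13}=0$ one has $u=0$ and $\langle H_0\rangle\le4S(n)$. The lowest eigenvalue is then at most $4C_A\ln n+O(1)$, whereas $\gamma_n=4C_F\ln n+O(1)$. This proves (vi).
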